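\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{notation}[equation]{Notation}

\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\On}{\operatorname{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wall}{\mathcal{R}}
\newcommand{\bs}{\backslash}
\newcommand{\case}[2]{\medskip\noindent\emph{Case #1. #2}}

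\begin{document}

\title[Clifford-Klein forms of $\SO(2,n)/H$: a short proof]
{Homogeneous spaces of $\SO(2,n)$ with compact Clifford-Klein forms:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $n$, H.~Oh and D.~Witte determined the closed, connected subgroups
$H$ of $G=\SO(2,n)$ for which some discrete subgroup acts properly and
cocompactly on $G/H$. We give a short, self-contained proof of their
classification. A crossing argument in the plane and a dimension count reduce
it to a page of linear algebra with $2\times(n-2)$ matrices, so no list of
subgroups is needed. For odd $n$, the same reduction and the degree of a
reflection show that $H$ or $G/H$ must be compact. This includes an elementary
proof of the conjecture of Oh and Witte that was settled by F.~Kassel and
N.~Tholozan with Anosov representations.
\end{abstract}

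\maketitle

\section{Introduction}

\begin{assump}
We fix $n\ge3$ and put $G=\SO(2,n)$ and $m=\lfloor n/2\rfloor$. The identity
component of $G$, which has index two, is denoted $G^\circ$.
\end{assump}

\begin{defn}
A \emph{compact Clifford-Klein form} of a homogeneous space $G/H$ is a compact
quotient $\Gamma\bs G/H$, where $\Gamma$ is a discrete subgroup of $G$ whose
action on $G/H$ is proper.
\end{defn}

Oh and Witte \cite{OW} found all connected $H$ for which such a form exists
when $n$ is even (see~\ref{even}), and they reduced the case of odd $n$ to a
conjecture that has since been proved (see~\ref{odd}). Our purpose is to give
short proofs of these results.

\begin{notation}\label{coords}
Let $G$ preserve the quadratic form
$2v_1v_{n+2}+2v_2v_{n+1}+v_3^2+\dots+v_n^2$ on $\real^{n+2}$. There is an
Iwasawa decomposition $G=KAN$ with $K=G\cap\On(n+2)$, in which
$\Lie a+\Lie n$ is the $2n$-dimensional space of matrices
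\[
(T,w,\eta)=
\begin{pmatrix}
t_1&\phi&x&\eta&0\\
&t_2&y&0&-\eta\\
&&0&-y^{\top}&-x^{\top}\\
&&&-t_2&-\phi\\
&&&&-t_1
\end{pmatrix},
\qquad
T=\begin{pmatrix}t_1&\phi\\0&t_2\end{pmatrix},\quad
w=(x;y).
\]
Here $x,y\in\real^{n-2}$, and $(x;y)$ is the matrix with rows $x$ and $y$. We
write $I$ for the $2\times2$ identity matrix, and $\Lie z$ for the line of
elements $(0,0,\eta)$. Matrix multiplication gives
\begin{equation}\label{bracket}
[(T,w,\eta),(T',w',\eta')]
=\bigl([T,T'],\ Tw'-T'w,\ (\tr T)\eta'-(\tr T')\eta+x'\cdot y-x\cdot y'\bigr).
\end{equation}
\end{notation}

The first examples are due to R.~Kulkarni \cite{Kulkarni}. For $n=2m$, he
showed that a cocompact lattice in either of the subgroups $\SO(1,n)$ and
$\SU(1,m)$ acts properly and cocompactly on the quotient of $G$ by the other.
Oh and Witte discovered that $\SU(1,m)\cap AN$ can be deformed.

\begin{thm}[{Oh-Witte \cite[Thm.~1.5]{OW}}]\label{examples}
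Assume $n$ is even. Given a linear map $B\colon\real^{n-2}\to\real^{n-2}$
without real eigenvalues, let $H_B$ be the connected subgroup of $AN$ with Lie
algebra
\[
\Lie h_B=\bigl\{\,(tI,(x;Bx),\eta)\bigm| t,\eta\in\real,\ x\in\real^{n-2}\,\bigr\}.
\]
\begin{enumerate}
\item\label{ex-form} Every cocompact lattice in $\SO(1,n)$ acts properly and
cocompactly on $G/H_B$.
\item\label{ex-SU} Some $\On(2,n)$-conjugate of $H_B$ lies in $\SU(1,m)$ if
and only if $B=a+bB_1$, where $a,b\in\real$, $b\ne0$, and $B_1$ is an
orthogonal complex structure.
\item\label{ex-many} The groups $H_B$ fall into uncountably many conjugacy
classes.
\end{enumerate}
\end{thm}

Their main theorem says that there are no further examples. It is stated for
subgroups of $AN$; a standard argument passes from these to all connected
subgroups (see~\ref{reduce}).

\begin{thm}[{Oh-Witte \cite[Thm.~1.7]{OW}}]\label{even}
Assume $n$ is even, and let $H\subset AN$ be a closed, connected subgroup with
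$H$ and $G/H$ both noncompact. Then $G/H$ has a compact Clifford-Klein form
exactly when $H$ is conjugate to
\begin{enumerate}
\item a cocompact subgroup of $\SO(1,n)$, or
\item one of the groups $H_B$.
\end{enumerate}
\end{thm}

For odd $n$, they proved the next theorem on the assumption that $G/\SU(1,m)$
has no compact Clifford-Klein form \cite[Conj.~1.8, Thm.~1.9]{OW}. Kassel and
Tholozan \cite[Table~3(iii)]{KT} verified that assumption by means of their
sharpness theorem and the theory of Anosov representations.

\begin{thm}[Oh-Witte, Kassel-Tholozan]\label{odd}
Assume $n$ is odd, and let $H$ be a closed, connected subgroup of $G$. If
$G/H$ has a compact Clifford-Klein form, then $H$ or $G/H$ is compact.
\end{thm}

We know of two earlier proofs of Theorem~\ref{even}. The original one runs
through the long list of subgroups of $AN$ and their Cartan projections that is
compiled in \cite{OW-CDS}, and it also uses a theorem of G.~A.~Margulis
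\cite{Margulis} on the decay of matrix coefficients. A.~Iozzi and D.~Witte
Morris \cite{IW} gave a much shorter proof, which covers $\SU(2,n)$ as well.
They bound $\dim H$ from below in advance, so that only subgroups of large
dimension need to be examined.

We keep their lower bound, together with the idea of deriving it from
connectedness at infinity and from T.~Kobayashi's dimension count
\cite{Kobayashi89}. What we remove is the analysis of the Cartan projections
of the remaining subgroups. It is enough to know that no one-parameter subgroup
of $H$ follows a certain wall of the Weyl chamber. In the coordinates of
Notation~\ref{coords}, this restricts the rank of $w$. The matrices $w$ in
question form a module over the matrices $T$, and the restriction on the rank
then determines $\Lie h$ in a few steps (see~\ref{algebra}).

For odd $n$, no classification is needed at all. A compact Clifford-Klein form
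yields a retraction of $G$ onto $H$, and a single degree argument
(see~\ref{degree}) replaces both the Anosov theory of \cite{KT} and the
Gauss-Bonnet argument of \cite[Cor.~2.10]{Kulkarni}. The nearest earlier idea
is that of Kassel, Morita and Tholozan \cite{KMT}, who show that a compact form
of a reductive homogeneous space makes a certain sphere bundle
fiber-homotopically trivial. We do not use their theorem.

Thus the theorems are known, and our contribution is the proofs of
Propositions~\ref{algebra} and~\ref{degree}. Beyond basic Lie theory and
topology, we quote only the existence of cocompact lattices \cite{Borel}. We do
not discuss the results of \cite{OW} on finite volume or on $\SL(3,\real)$.

Section~\ref{cartan} contains what we need about Cartan projections, and
Section~\ref{general} contains the topological arguments that apply to
every~$n$. Sections \ref{ex-sect}, \ref{even-sect} and~\ref{odd-sect} prove
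Theorems \ref{examples}, \ref{even} and~\ref{odd}, respectively.

\section{Cartan projections and the two walls}\label{cartan}

\begin{defn}[Cartan projection]
Let $\sigma_1(g)\ge\sigma_2(g)\ge\cdots$ be the singular values of a
matrix~$g$. For $g\in G$, put $\mu_k(g)=\log\sigma_k(g)$ and
$\mu=(\mu_1,\mu_2)$. This is a continuous, proper map from $G$ to the Weyl
chamber
\[
\Lie a^+=\{\,(t_1,t_2)\mid t_1\ge t_2\ge0\,\}\subset\Lie a .
\]
We have $\mu(g^{-1})=\mu(g)$ and $g\in K\exp(\mu(g))K$. The minimax formula for
singular values gives
\begin{equation}\label{lip}
|\mu_k(cgc')-\mu_k(g)|\le\mu_1(c)+\mu_1(c')\qquad\text{for }c,g,c'\in G .
\end{equation}
\end{defn}

\begin{defn}
Two closed subsets $Y$ and $Z$ of $G$ \emph{diverge} if
$\{\,(y,z)\in Y\times Z : |\mu(y)-\mu(z)|\le r\,\}$ is compact for every $r$.
Equivalently, $\dist\bigl(\mu(y),\mu(Z)\bigr)\to\infty$ as $y\to\infty$
in~$Y$. By \eqref{lip}, this property persists if $Y$ is replaced by a closed
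subset of $CYC$, with $C$ compact. In particular, it is unaffected by
conjugating $Y$.
\end{defn}

\begin{lem}[Benoist \cite{Benoist}, Kobayashi \cite{Kobayashi96}]\label{proper}
Let $\Lambda$ and $H$ be closed subgroups of $G$. The action of $\Lambda$ on
$G/H$ is proper if and only if $\Lambda$ and $H$ diverge.
\end{lem}

\begin{proof}
Properness means that $\Lambda\cap CHC$ is compact for each compact set $C$.
By \eqref{lip}, each set $CHC$ lies in one of the sets
$\{\,g\mid\dist(\mu(g),\mu(H))\le r\,\}$. Each of the latter lies in some
$CHC$, because $g\in K\exp(\mu(g))K$.
\end{proof}

\begin{notation}\label{walls}
The walls of $\Lie a^+$ are the rays $\wall_1=\{t_2=0\}$ and
$\wall_2=\{t_1=t_2\}$. Let $G_1=\SO(1,n)$ be the stabilizer of $e_2-e_{n+1}$.
Fix an orthogonal complex structure $B_0$ on
$\real^{2m-2}\subset\real^{n-2}$. Together with quarter turns of
$\langle e_1,e_2\rangle$ and $\langle e_{n+1},e_{n+2}\rangle$, it defines the
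standard subgroup $G_2=\SU(1,m)$ of $\SO(2,2m)\subset G$.

Each $G_i$ is closed under transposition, and has the Iwasawa decomposition
$G_i=(K\cap G_i)L_i$, where $L_i=G_i\cap AN$. The Lie algebras of $L_1$ and
$L_2$ are
\begin{align*}
\Lie l_1&=\{\,(T,w,\eta)\mid t_2=0,\ y=0,\ \eta=\phi\,\},&\dim L_1&=n,\\
\Lie l_2&=\{\,(tI,(x;B_0x),\eta)\mid x\in\real^{2m-2}\,\},&\dim L_2&=2m .
\end{align*}
The Cartan decomposition of $G_i$ shows that $\mu(G_i)=\mu(L_i)=\wall_i$.
\end{notation}

\begin{lem}[{cf.~\cite{OW-CDS}}]\label{HW}
Let $W$ be a linear space of $2\times(n-2)$ matrices, none of which has rank
one, and let $H_W$ be the connected group with Lie algebra
$\{\,(tI,w,\eta)\mid w\in W,\ t,\eta\in\real\,\}$. Then $\mu(H_W)$ is within a
bounded distance of $\wall_2$.
\end{lem}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Each element
of $H_W$ has the form
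\[
h=\exp(tI,0,0)\exp(0,w,\eta)=
\begin{pmatrix}e^tI&e^tw&-e^tMJ\\&\mathrm{Id}&-w^{\top}J\\&&e^{-t}I\end{pmatrix},
\qquad
M=\tfrac12ww^{\top}-\eta\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The unit sphere of $W$ is a compact set of matrices of rank two. So there is
$c>0$, depending only on $W$, such that every unit vector $\xi\in\real^2$
satisfies
\[
|M\xi|\ge\xi\cdot M\xi=\tfrac12|w^{\top}\xi|^2\ge c|w|^2 .
\]
Also $|\eta|\le|M\xi|+\frac12|w|^2$, so $\sigma_2(M)\ge c'(|w|^2+|\eta|)$ for a
constant $c'>0$. Passing to a submatrix cannot increase $\sigma_2$, so the three
corner blocks give
\[
\sigma_2(h)\ge\max\bigl\{e^t,\ e^{-t},\ c'e^t(|w|^2+|\eta|)\bigr\}.
\]
Every entry of $h$ is at most a constant times this maximum, since
$2|w|\le e^{-t}+e^t|w|^2$ and $2e^t|w|\le e^t+e^t|w|^2$. Hence
$\sigma_1(h)/\sigma_2(h)$ is bounded.
\end{proof}

\section{General results}\label{general}

We use two standard facts about $AN$. First, if $H$ is a closed, connected
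subgroup of $AN$, then $H$ and $AN/H$ are diffeomorphic to Euclidean spaces
(cf.~\cite{Mostow54}), and $H$ has no nontrivial compact subgroup. Thus $G/H$ is
homeomorphic to $K\times\real^{2n-\dim H}$. Second, in a linear semisimple Lie
group, every connected subgroup that is triangularizable over $\real$ is
conjugate into the $AN$-factor of an Iwasawa decomposition \cite{Mostow61}. The
second fact is not needed for Theorem~\ref{even}.

\begin{lem}[{cf.~\cite[\S5]{Kobayashi89}, \cite{IW}}]\label{dim}
Suppose the Lie groups $S$ and $S'$ are diffeomorphic to Euclidean spaces, and
that each acts smoothly, freely and properly on a manifold~$Y$.
\begin{enumerate}
\item\label{dim-triv} The principal bundle $Y\to Y/S$ is trivial.
\item If $Y/S$ is compact, then $\dim S'\le\dim S$, with equality if and only
if $Y/S'$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
A bundle over a manifold with fiber $\real^k$ has a section
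\cite[\S12]{Steenrod}, which proves (1). For (2), we may treat the finitely many
components of $Y$ separately. By (1), both $Y/S$ and $Y/S'$ are homotopy
equivalent to $Y$. The mod~$2$ homology of a connected $k$-manifold vanishes
above degree $k$, and is nonzero in degree $k$ exactly when the manifold is
compact. So $\dim Y/S\le\dim Y/S'$, with equality exactly when $Y/S'$ is
compact.
\end{proof}

\begin{cor}\label{count}
Let $H$ and $L$ be closed, connected subgroups of $AN$.
\begin{enumerate}
\item\label{count-up} If $H$ and $L$ diverge, then $\dim H+\dim L\le2n$, with
equality if and only if $H\bs G/L$ is compact.
\item\label{count-down} If a closed subgroup $\Lambda$ diverges from both $H$
and $L$, and $\Lambda\bs G/H$ is compact, then $\dim L\le\dim H$, with equality
if and only if $\Lambda\bs G/L$ is compact.
\end{enumerate}
\end{cor}

\begin{proof}
Take $(Y,S,S')$ to be $(G,AN,H\times L)$ for (1), and $(\Lambda\bs G,H,L)$
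for~(2). The actions are proper by Lemma~\ref{proper}. They are free because
their stabilizers are compact.
\end{proof}

\begin{lem}\label{retract}
Let $H\subset AN$ be a closed, connected subgroup, and let $\Lambda$ be a closed
subgroup of $G$ that acts properly and cocompactly on $G/H$. There is a
continuous retraction $p\colon G\to H$ whose fiber $F=p^{-1}(e)$ contains
$\Lambda$, diverges from $H$, and projects homeomorphically onto $G/H$.
\end{lem}

\begin{proof}
By \ref{dim}\eqref{dim-triv}, there is an $H$-equivariant homeomorphism
$\Lambda\bs G\cong(\Lambda\bs G/H)\times H$. Its second coordinate is a map
$p\colon G\to H$ with $p(\lambda gh)=p(g)h$ for $\lambda\in\Lambda$ and
$h\in H$. After multiplying $p$ on the left by a constant, we have $p(e)=e$.
Then $p$ is the identity on $H$, we have $\Lambda\subset F$, and multiplication
$F\times H\to G$ is a homeomorphism. Since $\Lambda\bs F$ is compact, we have
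$F=\Lambda C$ with $C$ compact. So $F$, like $\Lambda$, diverges from~$H$.
\end{proof}

The next proposition says that $\Gamma$ and $H$ lie on opposite sides of the
chamber. The assertion about $\Gamma$ is the mechanism behind the lower bound
of \cite{IW} (see also \cite{Kassel}), and the assertion about $H$ is in the
spirit of \cite{OW-CDS}. One argument proves both.

\begin{prop}\label{sides}
Let $H$ be a closed, connected subgroup of $AN$ with $0<\dim H<2n$, and let
$\Gamma\bs G/H$ be a compact Clifford-Klein form. Then, for some ordering
$(i,j)$ of $\{1,2\}$, the group $\Gamma$ diverges from $L_i$ and the group $H$
diverges from $L_j$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{retract} to $\Gamma$, and put $F^\circ=F\cap G^\circ$. Then
$F^\circ$ is homeomorphic to $K^\circ\times\real^d$, where $d=2n-\dim H\ge1$.
Choose proper paths $a\colon[0,\infty)\to F^\circ$ and
$b\colon[0,\infty)\to H$. For large $s$, the sets $\mu(F)$ and $\mu(H)$ have no
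common point in
\[
Q=\{\,(t_1,t_2)\in\Lie a^+\mid t_1\ge s\,\}.
\]
Fix such an $s$, larger than $\mu_1(a(0))$ and $\mu_1(b(0))$. After discarding
initial pieces, the paths $\mu\circ a$ and $\mu\circ b$ stay in $Q$ and begin at
distinct points $P_a$ and $P_b$ of the edge $t_1=s$. Choose $(i,j)$ so that
this edge, traversed from $\wall_i$ to $\wall_j$, meets $P_b$ before $P_a$.

Suppose $H$ does not diverge from $L_j$. Then there are $h_k\to\infty$ in $H$
with $\dist(\mu(h_k),\wall_j)$ bounded. Join $b(k)$ to $h_k$ by a path in $H$,
in such a way that these paths leave every compact set as $k\to\infty$. This is
possible if $\dim H\ge2$, because $H$ is a Euclidean space. If $\dim H=1$, it is
possible after replacing some of the $h_k$ by their inverses, which does not
change $\mu(h_k)$.

Now follow $\mu\circ b$ from $P_b$ to $\mu(b(k))$, then the image of the joining
path, and then the shortest segment from $\mu(h_k)$ to $\wall_j$. For large $k$,
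this is a path in $Q$ from $P_b$ to $\wall_j$. It misses $\mu(F)$, because $F$
and $H$ diverge. Cut $Q$ off at a value of $t_1$ beyond this path, and stop
$\mu\circ a$ when it first reaches the cut. We obtain two disjoint paths in a
quadrilateral whose endpoints alternate on its boundary. This contradicts the
Jordan curve theorem.

So $H$ diverges from $L_j$. By \ref{count}\eqref{count-up}, we have
$d\ge\dim L_j\ge2$, so $F^\circ$ has only one end. We may therefore repeat the
argument with $(F^\circ,a,\wall_i)$ and $(H,b,\wall_j)$ interchanged. It shows
that $F^\circ$ diverges from $L_i$. Since $F^\circ$ contains the finite-index
subgroup $\Gamma\cap G^\circ$ of $\Gamma$, the same is true of $\Gamma$.
\end{proof}

Combining this with Corollary~\ref{count} gives the following.

\begin{cor}\label{squeeze}
In the situation of Proposition~\ref{sides}, we have
\[
\dim L_i\le\dim H\le2n-\dim L_j .
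\]
If the first inequality is an equality, then $\Gamma\bs G/L_i$ is compact. If
the second is, then $H\bs G/L_j$ is compact.
\end{cor}

Finally, we recall why it suffices to consider subgroups of $AN$.

\begin{lem}[{cf.~\cite{OW,IW}}]\label{reduce}
For each closed, connected subgroup $H$ of $G$, there is a closed, connected
subgroup $H'$, conjugate into $AN$, such that $H$ and $H'$ are cocompact in a
common closed subgroup $H^*$. Consequently, the same discrete groups act
properly and cocompactly on $G/H$ and on $G/H'$.
\end{lem}

\begin{proof}
The normalizer of $\Lie h$ is a real algebraic group. By the Levi and Iwasawa
decompositions, its identity component is a topological product $CS$ of a
compact, connected subgroup $C$ and a closed, connected, triangularizable
subgroup $S$. Put $H^*=CH$ and $H'=H^*\cap S$. Then $H^*=CH'$ is homeomorphic to
$C\times H'$, so $H'$ is connected and cocompact in $H^*$. Being
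triangularizable, it is conjugate into $AN$.
\end{proof}

\section{The examples}\label{ex-sect}

\begin{proof}[{\bf Proof of Theorem~\ref{examples}}]
\eqref{ex-form} As $B$ has no real eigenvector, no matrix $(x;Bx)$ has rank one.
So Lemma~\ref{HW} applies to $H_B$, and shows that $H_B$ diverges from
$\SO(1,n)$. Since $\dim L_1+\dim H_B=2n$, the space $L_1\bs G/H_B$ is compact
(see~\ref{count}\eqref{count-up}). Hence $\SO(1,n)$ acts properly and
cocompactly on $G/H_B$, and so do its cocompact lattices.

\eqref{ex-SU} As in \cite{OW}, we reduce to block diagonal matrices. The common
kernel of the nilpotent elements of $\Lie h_B$ is $\langle e_1,e_2\rangle$. So
an element of $\On(2,n)$ that conjugates $H_B$ to $H_{B'}$ is block upper
triangular, with diagonal blocks $P\in\GL(2,\real)$, $S\in\On(n-2)$ and
$J(P^{\top})^{-1}J$. It acts on the $w$-components of nilpotent elements by
$w\mapsto PwS^{-1}$. Conversely, the block diagonal matrix with these blocks
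conjugates $H_W$ to $H_{PWS^{-1}}$. Therefore $H_B$ and $H_{B'}$ are conjugate
if and only if $B'$ is orthogonally conjugate to a M\"obius transform
$(c+dB)(a+bB)^{-1}$, with $a,b,c,d$ real and $ad\ne bc$. If $B^2=-1$, then
$\real[B]\cong\mathbb C$, so these transforms are the maps $a+bB$ with $b\ne0$.

A conjugate of $H_B$ inside $\SU(1,m)$ is triangularizable of dimension $n$, so
it is conjugate to $L_2=H_{B_0}$. This proves \eqref{ex-SU}.

\eqref{ex-many} If $B^2=-1$, then the only transforms of $B$ with square $-1$
are $\pm B$. So, for such $B$, the operator norm of $B$ is an invariant of the
conjugacy class of $H_B$. Using diagonal blocks
$\left(\begin{smallmatrix}0&\lambda\\-1/\lambda&0\end{smallmatrix}\right)$, we
see that it takes every value $\lambda\ge1$.
\end{proof}

\section{The classification for even $n$}\label{even-sect}

\begin{prop}\label{algebra}
Assume $n\ge4$, and let $H$ be a closed, connected subgroup of $AN$ of
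dimension~$n$.
\begin{enumerate}
\item If $H$ diverges from $L_1$, then $H$ is conjugate to some $H_B$.
\item If $H$ diverges from $L_2$, then $H$ is conjugate to $L_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lie h_0$ consist of the elements of $\Lie h$ with $T=0$. Let $\Lie t$ be
the Lie algebra of $T$-components of elements of $\Lie h$, and let $W$ be the
space of $w$-components of elements of $\Lie h_0$. Then
\begin{equation}\label{sum}
n=\dim\Lie t+\dim W+\dim(\Lie h\cap\Lie z),
\end{equation}
and \eqref{bracket} shows that $\Lie tW\subset W$.

If $Y$ has $T$-component $0$, then conjugation by $\exp Y$ sends $X$ to
$X+[Y,X]+\frac12[Y,[Y,X]]$. It does not change $\Lie t$, $W$ or
$\Lie h\cap\Lie z$. Taking $Y=(0,w,\eta/2)$ sends $(I,w,\eta)$ to $(I,0,0)$, and
$\ad(I,0,0)$ multiplies the three components by $0$, $1$ and $2$. Therefore:
\begin{equation}\label{graded}
\text{if $I\in\Lie t$, we may assume that }
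\Lie h=\Lie t\oplus W\oplus(\Lie h\cap\Lie z).
\end{equation}

\case{1}{Assume that $H$ diverges from $L_1$.}
Then no nonzero element of $\Lie h$ is conjugate into $\Lie l_1$.

It follows that $W$ contains no matrix of rank one. Indeed, if $w$ has rank one,
then a block diagonal element of $G$ with $P\in\SO(2)$ conjugates $(0,w,\eta)$
to an element $(0,(x;0),\eta')$ with $x\ne0$. Conjugation by
$\exp(0,(0;y),0)$ adds $x\cdot y$ to $\eta'$. For a suitable $y$, the result is
$(0,(x;0),0)\in\Lie l_1$.

Also $W\ne0$. Otherwise, \eqref{sum} gives $\dim\Lie t=3$, so, by
\eqref{graded}, we may assume that $\Lie h$ contains
$(\diag(1,0),0,0)\in\Lie l_1$.

Fix a nonzero $w\in W$. For $T\in\Lie t$, the matrix $(T-t_2I)w$ belongs to $W$
and its second row is zero, so it vanishes. Since $w$ has rank two, we get
$T=t_2I$. Thus $\dim\Lie t\le1$. The map $(x;y)\mapsto x$ is injective on $W$,
so $\dim W\le n-2$. Now \eqref{sum} forces $\Lie t=\real I$,
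$\Lie z\subset\Lie h$, and $W=\{\,(x;Bx)\mid x\in\real^{n-2}\,\}$ for some
linear map $B$. A real eigenvector of $B$ would give an element of $W$ of rank
one. By \eqref{graded}, the algebra $\Lie h$ is conjugate to $\Lie h_B$.

\case{2}{Assume that $H$ diverges from $L_2$.}
Then $\mu_1-\mu_2$ is unbounded on each nontrivial one-parameter subgroup
of~$H$. Lemma~\ref{HW}, applied to the zero space and to lines spanned by
matrices of rank two, together with \eqref{graded}, shows that
\[
\Lie h\cap\Lie z=0,\qquad I\notin\Lie t,\qquad
\text{and $W$ contains no matrix of rank two.}
\]
Hence $\dim\Lie t\le2$ and $\dim W\ge n-2$. Moreover $\Lie h_0$ is abelian,
because $[\Lie h_0,\Lie h_0]\subset\Lie h\cap\Lie z$.

Write two nonzero elements of $W$ as $\xi z$ and $\xi'z'$, with columns
$\xi,\xi'\in\real^2$ and rows $z,z'\in\real^{n-2}$. Suppose $\xi$ and $\xi'$ are
independent. The sum $\xi z+\xi'z'$ has rank at most one, so $z$ and $z'$ are
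parallel. Then the corresponding elements of $\Lie h_0$ have bracket
$\bigl(0,0,-\det(\xi,\xi')\,z\cdot z'\bigr)\ne0$, which is impossible. So
$W\subset\xi\,\real^{n-2}$ for a single $\xi$. By \eqref{sum}, equality holds
and $\dim\Lie t=2$.

Thus $\Lie t+\real I$ contains all upper triangular matrices, so
$[\Lie t,\Lie t]$ contains
$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. From
$EW\subset W$, we get $W=\{(x;0)\}$. Hence
$\Lie h_0=\{(0,(x;0),b\cdot x)\}$ for some $b\in\real^{n-2}$. Conjugating by
$\exp(0,(0;-b),0)$, we may assume that $b=0$.

The bracket of $(T,(x;y),\eta)\in\Lie h$ with $(0,(x';0),0)$ is
$(0,(t_1x';0),x'\cdot y)$. It lies in $\Lie h_0$ for every $x'$, so $y=0$.
Therefore $\Lie h$ is spanned by $\Lie h_0$ and two elements
\[
U=(E,0,c)\qquad\text{and}\qquad D=(\diag(t_1,t_2),0,\eta),
\quad\text{with }t_1\ne t_2 .
\]
If $c\le0$, choose $x$ with $|x|^2=-2c$. The element $X=(E,(x;0),c)$ of $\Lie h$
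has rank two and $X^2=0$. So $\sigma_1$ and $\sigma_2$ of
$\exp(tX)=\mathrm{Id}+tX$ both grow linearly in $|t|$, and $\mu_1-\mu_2$ is
bounded on this subgroup. Hence $c>0$. Next,
\[
[D,U]-(t_1-t_2)U=(0,0,2t_2c)\in\Lie h\cap\Lie z,
\]
so $t_2=0$. Conjugation by $\exp(0,0,\eta/t_1)$ makes $\eta=0$. Conjugation by
$\exp(\diag(0,\tau),0,0)$, with $e^{2\tau}c=1$, then makes $c=1$, after
rescaling $U$. Both preserve $\Lie h_0$, and we have arrived at
$\Lie h=\Lie l_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{even}}]
Suppose $G/H$ has a compact Clifford-Klein form. By Proposition~\ref{sides},
the group $H$ diverges from $L_1$ or $L_2$. Both of these have dimension $n$, so
$\dim H=n$ (see~\ref{squeeze}). By Proposition~\ref{algebra}, $H$ is conjugate
to some $H_B$, or to $L_1$, which is cocompact in $\SO(1,n)$.

For the converse, recall that $\SO(1,n)$ and $\SU(1,m)$ have cocompact lattices
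\cite{Borel}. So Theorem~\ref{examples}\eqref{ex-form} takes care of $H_B$.
The groups $\SU(1,m)$ and $\SO(1,n)$ diverge, and $L_2\bs G/L_1$ is compact
(see~\ref{count}\eqref{count-up}). Hence a cocompact lattice in $\SU(1,m)$ acts
properly and cocompactly on $G/\SO(1,n)$, and therefore on $G/H$ for every
cocompact subgroup $H$ of $\SO(1,n)$.
\end{proof}

\section{Non-existence for odd $n$}\label{odd-sect}

For discrete $\Lambda$, the case $i=1$ of the following is
\cite[Cor.~2.10]{Kulkarni}, and the case $i=2$ is the conjecture proved
in~\cite{KT}.

\begin{prop}\label{degree}
Assume $n$ is odd, and let $i\in\{1,2\}$. No closed subgroup $\Lambda$ of $G$
acts properly and cocompactly on $G/L_i$.
\end{prop}

\begin{proof}
Let $\Lie p$ be the space of symmetric matrices in the Lie algebra of $G$, and
put $\Lie p_i=\Lie p\cap\Lie g_i$. Diagonalizing the quadratic form in an
orthonormal basis identifies $\Lie p$ with the space of $2\times n$ matrices
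$Z$, in such a way that $\mu(\exp Z)=(\sigma_1(Z),\sigma_2(Z))$ and
\[
\Lie p_1=\{\,(v;0)\mid v\in\real^n\,\},\qquad
\Lie p_2=\{\,(v;\beta v)\mid v\in\real^{2m}\,\}.
\]
Here $\beta$ is an orthogonal complex structure on a hyperplane $\real^{2m}$ of
$\real^n$. By the Cartan and Iwasawa decompositions of $G$ and $G_i$, the
condition $\psi(Z)\in\exp(Z)K$ defines a homeomorphism
$\psi\colon\Lie p\to AN$ that maps $\Lie p_i$ onto $L_i$.

Suppose $\Lambda$ exists, and let $p\colon G\to L_i$ and $F$ be as in
Lemma~\ref{retract}. Then
\[
f=\psi^{-1}\circ p\circ\psi\colon\Lie p\to\Lie p_i
\]
is a retraction. Let $\Sigma\subset\Lie p$ be the set of matrices with singular
values $(r,0)$ if $i=1$, or $(r,r)$ if $i=2$. Then $\mu\circ\psi$ maps $\Sigma$
to this point of $\wall_i$. Since $F$ diverges from $L_i$, we can fix $r$ so
large that $\psi(\Sigma)$ misses $F$. This means that
$f(\Sigma)\subset\Lie p_i\smallsetminus\{0\}$.

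Parametrize $\Sigma\cap\Lie p_i$ by the sphere $S=\{|v|=r\}$ in $\real^n$ or
$\real^{2m}$, and let $\iota\colon S\to\Sigma$ be the inclusion. The map
$f\circ\iota\colon S\to\Lie p_i\smallsetminus\{0\}$ has degree $1$. We obtain a
contradiction by finding a map $\rho\colon S\to S$ of degree $-1$ such that
$\iota$ is homotopic to $\iota\circ\rho$ in $\Sigma$.

\case{1}{Assume that $i=1$.}
Let $\rho(v)=-v$, which has degree $(-1)^n=-1$. The homotopy is
$(v\cos\theta;\,v\sin\theta)$, for $0\le\theta\le\pi$.

\case{2}{Assume that $i=2$.}
Let $\rho$ be a reflection of $\real^{2m}$, and let $u\in\real^n$ be a vector of
length $r$ orthogonal to $\real^{2m}$. The homotopies
$(v;\,\beta v\cos\theta\pm u\sin\theta)$, for $0\le\theta\le\pi/2$, join $\iota$
to each of the maps $\iota_\pm(v)=(v;\pm u)$. The connected group $\SO(n)$ acts
on $\Sigma$ by acting on both rows, and its element $\rho\oplus(-1)$ carries
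$\iota_+$ to $\iota_-\circ\rho$. Hence
$\iota\simeq\iota_+\simeq\iota_-\circ\rho\simeq\iota\circ\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{odd}}]
Suppose $\Gamma\bs G/H$ is a compact Clifford-Klein form, with $H$ and $G/H$
noncompact. By Lemma~\ref{reduce}, we may assume that $H\subset AN$ and
$0<\dim H<2n$. Since $\dim L_1+\dim L_2=2n-1$, one of the two inequalities of
Corollary~\ref{squeeze} is an equality. So either $\Gamma$ acts properly and
cocompactly on $G/L_i$, or $H$ does so on $G/L_j$. Each of these contradicts
Proposition~\ref{degree}.
\end{proof}

\end{document}
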